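\documentclass[10pt,conference]{IEEEtran}
\usepackage{amsmath,amssymb}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fl}{\mathfrak{l}}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{rem}{Remark}
\newtheorem{defn}{Definition}

\begin{document}
\title{Oblivious linear evaluation at linear cost\\ from fading wiretap codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the cost of reducing oblivious linear evaluation over an $n$-bit prime field to bit oblivious transfer. We give a polynomial-time protocol which uses $O(n)$ parallel transfers followed by three messages of $O(n)$ bits. It is unconditionally secure, with error $O(2^{-n})$, when either party is malicious. The cost is optimal up to a constant factor, whereas the best previous bound was $n\,2^{O(\log^* n)}$. The protocol is built from lattice codes for fading wiretap channels, over number fields of bounded root discriminant.
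\end{abstract}

\section{Introduction}
Oblivious transfer (OT) goes back to Rabin \cite{Rabin} and to Even, Goldreich and Lempel \cite{EGL}, and Kilian \cite{Kilian} proved that it suffices for unconditionally secure two-party computation. In a \emph{bit OT}, Alice holds two bits and Bob secretly obtains one of them. The arithmetic counterpart is \emph{oblivious linear evaluation} (OLE): Alice holds $a,b\in\F_p$, Bob holds $x\in\F_p$, and the only information revealed is $ax+b$, to Bob. This is the basic step of secure multiplication. One would therefore like to know how many bit OTs, and how much communication, it requires when $p$ has $n$ bits.

Gilboa's reduction \cite{Gilboa} costs $O(n^2)$, and variants that resist a cheating Alice appear in \cite{IPS,HMRT}. Doerner, Haitner, Ishai and Makriyannis \cite{DHIM} lowered the cost to $\tilde O(n)$ with the Chinese remainder theorem (CRT), and also treated malicious parties. Couteau and Kumar \cite{CK} then gave a perfectly secure reduction for all $n$-bit fields, with communication $n\,2^{O(\log^* n)}$ and $O((\log^* n)^2)$ rounds. In fixed characteristic, linear cost against passive adversaries follows from multiplication algorithms on algebraic curves \cite{Chud} (see also \cite{BMN}). For prime fields, to our knowledge, a linear bound was not known even against passive adversaries.

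In this paper we prove the linear bound for every prime field, with a constant number of rounds and with statistical security against malicious parties.

Our starting point is the wiretap code of Luzzi, Ling and Vehkalahti \cite{LLV}, which builds on \cite{LLBS,PR}. They encode a message as a random point of a coset of a number field lattice. Since nonzero points of the dual lattice cannot have small algebraic norm, the flatness factor is controlled under all fadings at once. When the root discriminant is bounded, the price is only a constant number of bits per dimension.

We lift $a,b,x$ to algebraic integers $A,B,X$ in a field of degree $\Theta(n)$, and let Bob compute $Y=AX+B$ modulo $\Theta(n)$ prime ideals of constant norm. In the canonical embedding, $Y$ is the output of a fading channel with input $A$ and noise $B$. The eavesdropper Bob chooses the fading $X$. Drowning $AX$ in noise would cost $\Theta(n)$ bits per dimension, while the wiretap argument costs $O(1)$.

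We extend the argument in two ways. First, a dishonest party need not use short lifts. We handle this with modules of rank two, where the norm of a determinant forces all short dual vectors onto one line. This single lemma protects both parties. Second, we replace Gaussians by band-limited densities, in the spirit of Siegel's proof of Minkowski's theorem \cite{Siegel}. The flatness factor is then exactly zero, which allows us to compose the construction with itself and obtain polynomial running time.

Codes formed from residues of algebraic integers are due to Lenstra \cite{Lenstra} and Guruswami \cite{Guruswami}. Saha, Xu and Ye \cite{SXY} recently used number fields with split primes to remove a factor $2^{\Theta(\log^* n)}$ from a reduction in fine-grained complexity. In computationally secure protocols, lattice duality protects the sender in \cite{BD,MS,BDM}, and \cite{AQO} avoids large flooding noise in OLE.

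Our result is asymptotic, and the constants are far too large for practice. Unlike \cite{CK}, it allows an exponentially small error. We do not know whether linear cost is possible with no error at all.

\section{Preliminaries}

\subsection{Flatness factor and band-limited distributions}
Vectors in $\R^m$ are multiplied coordinatewise. For $s>0$ put
$$H_s(z)=\prod\nolimits_{i=1}^m\left(1+z_i^2/s^2\right).$$
Working one coordinate at a time, one checks that
\begin{align}
H_s(z\pm z')&\leq 2^mH_s(z)H_s(z'),\label{Hsum}\\
H_{s^2}(zz')&\leq H_s(z)H_s(z'),\label{Hprod}\\
\prod\nolimits_{i}|z_i|&\leq s^mH_s(z)^{1/2}.\label{Hnorm}
\end{align}

\begin{defn}
A continuous function $g:\R^m\to\R$ is \emph{$s$-smooth} if $gH_1$ is bounded and the Fourier transform $\hat g(\xi)=\int g(z)e^{-2\pi i\langle \xi,z\rangle}dz$ vanishes whenever $\|\xi\|_\infty\geq 1/s$.
\end{defn}

Let $\Gamma\subset\R^m$ be a lattice with volume $V(\Gamma)$ and dual $\Gamma^*$. If $g$ is $s$-smooth, then for every $z\in\R^m$,
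\begin{equation}\label{poisson}
\sum_{\lambda\in\Gamma}g(z+\lambda)=\frac1{V(\Gamma)}\sum_{w\in\Gamma^*}\hat g(w)e^{2\pi i\langle w,z\rangle}.
\end{equation}
Indeed, unit cubes contain boundedly many lattice points, so the left side converges locally uniformly. It is thus a continuous periodic function, and its Fourier series is the finite sum on the right. The same holds in $\R^{2m}$ for $g(z)g'(z')$, where $g'$ is $s'$-smooth.

For a probability density $g$, the \emph{flatness factor} \cite{LLBS} is the maximum over $z$ of $|V(\Gamma)\sum_\lambda g(z+\lambda)-1|$. By (\ref{poisson}), it is zero if $g$ is $s$-smooth and all nonzero $w\in\Gamma^*$ have $\|w\|_\infty\geq1/s$.

We will use the densities
$$f(t)=\frac34\left(\frac{\sin(\pi t/2)}{\pi t/2}\right)^4,\qquad f_s(z)=\prod_{i=1}^m\frac{f(z_i/s)}{s}.$$
The Fourier transforms of $f(t)$ and $t^2f(t)$ vanish outside $(-1,1)$, and $\int f=1$, $\int t^2f=3/\pi^2$. Hence $f_s$ and $H_sf_s$ are $s$-smooth, and
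\begin{equation}\label{moment}
\textstyle\int f_s=1,\qquad \int H_sf_s\leq 2^m.
\end{equation}
The convolution $1_\Omega*f_s$ is also $s$-smooth for every compact set $\Omega$.

\subsection{Ideal lattices from number fields with bounded root discriminant}
Let $K$ be a totally real number field of degree $m$, with ring of integers $\OK$ and discriminant $d_K$. The case $K=\Q$ is allowed. We identify $K$ with its image in $\R^m$ under the real embeddings, so that $\langle w,z\rangle=\Tr(wz)$ and $N(z)=\prod_i z_i$.

The dual lattice of an ideal $\mathfrak a$ is $\mathfrak a^{-1}\OK^\vee$, where the codifferent $\OK^\vee$ has norm $1/d_K$. Every nonzero element $w$ of a fractional ideal $\mathfrak b$ satisfies
\begin{equation}\label{norm}
|N(w)|\geq N(\mathfrak b).
\end{equation}
Fix a prime ideal $\fp$ with $\OK/\fp=\F_p$, and write $V=V(\fp)$. The next lemma is the band-limited form of the flatness bound in \cite{PR,LLV}.

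\begin{lem}\label{flat}
Let $s^m\geq p\,d_K$ and $x\in\F_p$. Then $D_{x,s}(X)=Vf_s(X)$ is a probability distribution on $\{X\in\OK: X\equiv x \bmod \fp\}$, and under this distribution $\E[H_s(X)]\leq2^m$.
\end{lem}
\begin{IEEEproof}
By (\ref{norm}), a nonzero $w\in\fp^{-1}\OK^\vee$ has $\|w\|_\infty\geq(p\,d_K)^{-1/m}\geq1/s$. Apply (\ref{poisson}) to $f_s$ and to $H_sf_s$, and use (\ref{moment}).
\end{IEEEproof}

Now let $\fl_1,\ldots,\fl_k$ be distinct prime ideals different from $\fp$. Put $\fq=\prod_i\fl_i$ and $Q=N(\fq)$. Given a nonzero linear form $L_i$ on $(\OK/\fl_i)^2$ for each $i$, define
\begin{equation}\label{Lambda}
\Lambda=\{z\in\OK^2:\ L_i(z\bmod\fl_i)=0\ \text{ for all } i\}.
\end{equation}
The following lemma is our main tool.

\begin{lem}\label{line}
Suppose that $s^{3m}\geq2^mp^2d_K^2Q$. For every $\Lambda$ as in (\ref{Lambda}) there is a nonzero linear form $L$ on $\F_p^2$ with the following property. If $g$ is $s$-smooth, $g'$ is $s^2$-smooth and $h:\OK^2\to\R$ is $\Lambda$-periodic, then
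\begin{equation}\label{classsum}
\sum_{z\in\OK^2,\ z\equiv c\bmod\fp} g(z_1)\,g'(z_2)\,h(z)
\end{equation}
depends on $c\in\F_p^2$ only through $L(c)$.
\end{lem}
\begin{IEEEproof}
Let $\Gamma=\Lambda\cap(\fp\times\fp)$. Since $\Gamma$ is an $\OK$-module, $\Gamma^*$ consists of the $w\in K^2$ such that $w_1z_1+w_2z_2\in\OK^\vee$ for all $z\in\Gamma$. Therefore
$$\det(w,w')\det(z,z')\in(\OK^\vee)^2$$
for $w,w'\in\Gamma^*$ and $z,z'\in\Gamma$, where the right side is the square of the ideal $\OK^\vee$. Localizing at each prime shows that the determinants $\det(z,z')$ generate the ideal $\fp^2\fq$. By (\ref{norm}), either $\det(w,w')=0$ or
\begin{equation}\label{det}
|N(\det(w,w'))|\geq (p^2d_K^2Q)^{-1}.
\end{equation}

Call $w$ \emph{short} if $\|w_1\|_\infty<1/s$ and $\|w_2\|_\infty<1/s^2$. For two short vectors, the left side of (\ref{det}) is less than $(2/s^3)^m$, so their determinant is zero. Thus all short vectors of $\Gamma^*$ lie on one line $K\cdot(u,v)$. (If none is nonzero, take any line.) After scaling, $u$ and $v$ lie in $\OK$ and are not both in $\fp$. Define $L(c)=uc_1+vc_2\bmod\fp$.

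Suppose that $L(c)=L(c')$. Then $c'-c\equiv\gamma(v,-u)\bmod\fp$ for some $\gamma\in\OK$, and by the CRT we may take $\gamma\in\fq$. The vector $\delta=\gamma(v,-u)$ then lies in $\Lambda$, and it is orthogonal to every short vector of $\Gamma^*$.

Let $G$ be the $\Gamma$-periodization of $g(z_1)g'(z_2)$. Only short vectors contribute to its expansion (\ref{poisson}), so $G(z+\delta)=G(z)$. Also $h(z+\delta)=h(z)$. The sum (\ref{classsum}) is the sum of $Gh$ over the cosets of $\Gamma$ in the class $c$. Translation by $\delta$ maps these bijectively to the cosets in the class $c'$, which proves the claim.
\end{IEEEproof}

The fields we need come from a theorem of Hajir, Maire and Ramakrishna \cite{HMR}; see also the proof of \cite[Proposition 4]{LPZ}.

\begin{theorem}\label{tower}
There exist a constant $D$ and an infinite totally real Galois pro-$2$ extension $K_\infty/\Q$, unramified outside a finite set of odd primes, with the following properties. Every subfield $K$ of finite degree $m$ has $d_K\leq D^m$, and infinitely many rational primes split completely in $K_\infty$.
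\end{theorem}

\begin{lem}\label{degone}
Let $p$ be unramified in $K_\infty$ and let $m$ be a power of $2$. Then some subfield $K\subset K_\infty$ of degree $m$ has a prime ideal with residue field $\F_p$.
\end{lem}
\begin{IEEEproof}
A decomposition group $\mathcal D$ above $p$ is procyclic. If it had finite index, $K_\infty$ would be an abelian extension of a number field, tamely ramified at finitely many primes and unramified elsewhere. It would then lie in a ray class field and be finite. So $\mathcal D$ has infinite index.

In a finite $2$-group, every subgroup is joined to the whole group by a chain of inclusions of index $2$. Hence $\mathcal D$ lies in an open subgroup of index $m$. Take its fixed field.
\end{IEEEproof}

\section{Oblivious linear evaluation}
In a \emph{batch} of $c$ bit OTs, Alice supplies a table $\tau\in(\{0,1\}^2)^c$ and Bob supplies choices $e\in\{0,1\}^c$. Bob receives the selected bits $\tau[e]$, and Alice receives nothing.\footnote{If the transfers are made one at a time, Alice masks both entries of each pair with a fresh random bit and reveals the masks at the end. This implements a batch with $c$ extra bits of communication.} The parties also share a noiseless channel. Missing or malformed messages are read as zero.

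\begin{defn}
An OLE protocol has \emph{error} at most $\epsilon$ if the following two conditions hold for all inputs. When both parties are honest, Bob outputs $ax+b$ with probability at least $1-\epsilon$. When one party follows an arbitrary strategy, a simulator that makes one call to an ideal OLE in its place reproduces the joint law of that party's view and the honest party's output, up to total variation distance $\epsilon$.
\end{defn}

Most of our work concerns a simpler object. A \emph{scheme} over $\F_p$ of \emph{cost} $c$ is a randomized protocol that consists of one batch of $c$ bit OTs and no other message. Its inputs are $(a,b)$ and $x$, and Bob always outputs some $y\in\F_p$. Let $W_\tau(y|x)$ be the law of the honest Bob's output when Alice supplies the table $\tau$.

\begin{defn}\label{adm}
A scheme is \emph{admissible} if it satisfies:
\begin{itemize}
\item \emph{Secrecy.} For every $e$, there is a nonzero linear form $L$ on $\F_p^2$ such that, when Alice is honest, the law of $\tau[e]$ depends on $(a,b)$ only through $L(a,b)$.
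\item \emph{Soundness.} For every $\tau$, the channel $W_\tau$ is a convex combination of deterministic affine maps $x\mapsto\alpha x+\beta$.
\item \emph{Reliability.} When both parties are honest, $\mathbb P\{y\neq ax+b\}\leq1/p$ for all inputs.
\end{itemize}
\end{defn}

The first two conditions are exact. Secrecy permits $L(a,b)=a$, which is evaluation at infinity. We remove this possibility in Section \ref{protocol}.

We now describe how to \emph{lift} schemes over other prime fields to a scheme over $\F_p$. Let $K,\fp,\fl_1,\ldots,\fl_k$ be as above, and suppose that each $\ell_i=N(\fl_i)$ is a prime number. The $\ell_i$ need not be distinct. Assume that
\begin{equation}\label{hyp}
\ell_{\min}\geq2^{100},\quad \ell_{\max}\leq\ell_{\min}^2,\quad Q\geq(2^mp\,d_K)^{200}.
\end{equation}
Set
\begin{gather*}
s=\left\lceil(2^mp^2d_K^2Q)^{1/(3m)}\right\rceil,\qquad T=2^{6m+1}p,\\
\Omega=\{z\in\R^m:H_{s^2}(z)\leq T\}.
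\end{gather*}
Then Lemma \ref{line} applies, and Lemma \ref{flat} applies to both $s$ and $s^2$. Given a scheme over each $\F_{\ell_i}=\OK/\fl_i$, the lifted scheme runs as follows.
\begin{enumerate}
\item Alice draws $A\sim D_{a,s}$ and $B\sim D_{b,s^2}$. Bob draws $X\sim D_{x,s}$ and a dither $Z\in\R^m$ with density $f_{s^2}$. These four variables are independent.
\item They run the $k$ given schemes in parallel, with independent coins, on $(A,B)\bmod\fl_i$ and $X\bmod\fl_i$. Bob obtains $r_1,\ldots,r_k$.
\item A \emph{candidate} is a point $Y\in\OK\cap(Z+\Omega)$ such that $Y\equiv r_i\bmod\fl_i$ for all but at most $k/50$ indices. If there is a candidate, Bob outputs $Y\bmod\fp$. Otherwise he outputs a uniform element of $\F_p$.
\end{enumerate}

There is never more than one candidate. Indeed, by (\ref{Hsum}), (\ref{Hnorm}) and (\ref{hyp}), any two points $Y,Y'$ of $Z+\Omega$ satisfy
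\begin{align}
\prod\nolimits_i|Y_i-Y_i'|&\leq s^{2m}2^{m/2}T\notag\\
&\leq(2^mp\,d_K)^{11}Q^{2/3}\leq Q^{3/4}.\label{diam}
\end{align}
On the other hand, the difference of two candidates lies in all but at most $k/25$ of the $\fl_i$. If it were nonzero, its absolute norm would be at least $Q\ell_{\max}^{-k/25}\geq Q^{23/25}$.

Our main result is the following. Its proof occupies the rest of the paper.

\begin{prop}\label{main}
There is an absolute constant $C$ such that, for every $n$-bit prime $p$, OLE over $\F_p$ has a protocol with error at most $3/p$ which consists of one batch of at most $Cn$ bit OTs, followed by three messages carrying four elements of $\F_p$ in total. The parties and the simulators run in time polynomial in $n$.
\end{prop}

In the next three subsections, we assume that the $k$ given schemes are admissible, and we prove that the lifted scheme is admissible.

\subsection{Secrecy}
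Fix Bob's choices in all the transfers. For each $i$, the law of the bits he receives from the $i$th scheme depends on $(A,B)$ only through a nonzero form $L_i$ modulo $\fl_i$. Let $\Lambda$ be the module (\ref{Lambda}) defined by these forms.

Given $(A,B)$, the $k$ tables are independent. So the conditional probability $h_\sigma(A,B)$ that Bob receives a given string $\sigma$ is $\Lambda$-periodic. Moreover,
$$\mathbb P\{\sigma\mid a,b\}=V^2\!\!\!\sum_{(A,B)\equiv(a,b)\bmod\fp}\!\!\! f_s(A)f_{s^2}(B)h_\sigma(A,B).$$
By Lemma \ref{line}, this depends on $(a,b)$ only through $L(a,b)$, where $L$ does not depend on $\sigma$. This is the secrecy condition.

\subsection{Soundness}\label{sound}
Fix arbitrary tables for the $k$ schemes. Each induces a mixture of affine maps, and Bob's coins in the different schemes are independent. Hence the channel from $X$ to $(r_1,\ldots,r_k)$ is a mixture, with weights independent of $X$, of maps
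\begin{equation}\label{aff}
r_i=\alpha_iX+\beta_i\bmod\fl_i,\qquad i=1,\ldots,k.
\end{equation}
It suffices to treat one such map.

Let $h(X,Y)$ be $1$ if $Y\equiv\alpha_iX+\beta_i\bmod\fl_i$ for all but at most $k/50$ indices, and $0$ otherwise. It is periodic under the module (\ref{Lambda}) with $L_i(X,Y)=Y-\alpha_iX$. Since candidates are unique, the probability that Bob finds a candidate congruent to $y$ on input $x$ is
$$V\!\!\!\sum_{(X,Y)\equiv(x,y)\bmod\fp}\!\!\! f_s(X)\,(1_\Omega*f_{s^2})(Y)\,h(X,Y).$$
By Lemma \ref{line}, this equals $\phi(ux+vy)$ for some function $\phi$ and some nonzero $(u,v)\in\F_p^2$. Bob's output therefore has the law
$$W(y|x)=\phi(ux+vy)+\frac1p\Big(1-\sum_{y'\in\F_p}\phi(ux+vy')\Big).$$
If $v=0$, then $W(y|x)=1/p$, and we put $\alpha=0$. If $v\neq0$, the sum over $y'$ is independent of $x$, and we put $\alpha=-u/v$. In both cases
\begin{equation}\label{shift}
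W(y|x)=W(y-\alpha x\,|\,0).
\end{equation}
Thus $W$ is a mixture of affine maps of slope $\alpha$.

\subsection{Reliability}
Let both parties be honest, and put $Y=AX+B$. By (\ref{Hsum}) and (\ref{Hprod}),
$$H_{s^2}(Y-Z)\leq4^mH_s(A)H_s(X)H_{s^2}(B)H_{s^2}(Z).$$
By Lemma \ref{flat} and (\ref{moment}), the right side has mean at most $2^{6m}$. Markov's inequality gives $\mathbb P\{Y\notin Z+\Omega\}\leq1/(2p)$.

Given $A,B,X$, the events $r_i\not\equiv Y\bmod\fl_i$ are independent, and each has probability at most $1/\ell_{\min}$. By (\ref{hyp}), more than $k/50$ of them occur with probability at most
$$2^k\ell_{\min}^{-k/50}\leq\ell_{\min}^{-k/100}\leq Q^{-1/200}\leq1/(2p).$$
So with probability at least $1-1/p$, the point $Y$ is the candidate and Bob outputs $ax+b$. The lifted scheme is therefore admissible. Its cost is the sum of the costs of the given schemes.

\subsection{Schemes of linear cost}\label{linear}
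We need an initial scheme, whose cost does not matter. We combine the string transfer of \cite{BCS} with Gilboa's protocol \cite{Gilboa} and a random encoding of $x$ as in \cite{IPS}. A little added noise then makes soundness exact; compare the statistical-to-perfect lemma of \cite{IKOPSW}.

\begin{lem}\label{base}
Every prime field $\F_p$ has an admissible scheme.
\end{lem}
\begin{IEEEproof}
We first transfer one of two elements $w_0,w_1\in\F_p$. Embed $\F_p$ as a subset of some $\F_2^j$, and read strings outside the image as zero. For $t=0,1$, Alice chooses uniform bits $(c^t_h)$, indexed by the nonzero $h\in\F_2^j$, subject to $\sum_hc_h^th=w_t$. She offers the pairs $(c^0_h,c^1_h)$, and Bob obtains $w_t$ by choosing $t$ everywhere.

Arbitrary choices split the indices into sets $I_0$ and $I_1$. A vector space is not a union of two proper subspaces, so some $I_t$ spans $\F_2^j$. The bits of $c^{1-t}$ that Bob sees are then uniform, and the law of his view depends only on $w_t$.

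Now take a large integer $r$. Alice chooses uniform $b_1,\ldots,b_r$ with sum $b$, and offers the pairs $(b_i,b_i+a)$ in this way. Bob selects according to a uniform $z\in\{0,1\}^r$ with $\sum z_i\equiv x\bmod p$, and adds up the results. With probability $1/p$, he replaces the sum by a uniform element. Reliability is clear. For any $z$, the vector $(b_i+az_i)_i$ is uniform given its sum $a\sum z_i+b$, which proves secrecy.

For an arbitrary table, Bob's sum has the form $\beta+\sum\alpha_iz_i$. Some value $\alpha$ occurs among the $\alpha_i$ on a set $J$ of at least $r/p$ indices, and the sum equals
$$\alpha x+\beta+\sum\nolimits_{i\notin J}(\alpha_i-\alpha)z_i.$$
A sum of $|J|$ independent uniform bits tends to the uniform law modulo $p$ as $r\to\infty$. Hence the law of $(z_i)_{i\notin J}$ given $x$ approaches the uniform law in total variation, uniformly in $x$ and in the table. For large $r$, the sum thus has law $\nu(y-\alpha x)+\Delta(x,y)$, where $\nu$ is a probability distribution, $|\Delta|\leq p^{-3}$ and $\sum_y\Delta(x,y)=0$. Consequently
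$$W_\tau(y|x)=(1-1/p)\,\nu(y-\alpha x)+U(y|x)/p,$$
where $U(y|x)=1/p+(p-1)\Delta(x,y)$.

The weights
$$\mu(a,b)=\frac1{p^2}+\frac{p-1}{p}\sum_{x'\in\F_p}\Delta(x',ax'+b)$$
are nonnegative. The $p$ affine maps through $(x,y)$ cover each point with $x'\neq x$ exactly once, so their weights add up to $U(y|x)$. Thus $U$, and hence $W_\tau$, is a mixture of affine maps.
\end{IEEEproof}

By Theorem \ref{tower}, we can fix a prime $\ell\geq(4D)^{200}$ that splits completely in $K_\infty$. Let $c_0$ be the cost of an admissible scheme over $\F_\ell$. Both $\ell$ and $c_0$ are absolute constants.

Let $p>\ell$ be an $n$-bit prime that is unramified in $K_\infty$. Let $m$ be the power of $2$ in $[n,2n)$, and take $K$ and $\fp$ from Lemma \ref{degone}. Let $\fl_1,\ldots,\fl_m$ be the prime ideals above $\ell$. Then
$$Q=\ell^m\geq(4D)^{200m}\geq(2^mp\,d_K)^{200},$$
so (\ref{hyp}) holds. The lifted scheme is admissible and costs less than $2c_0n$. Lemma \ref{base} covers the finitely many remaining primes.

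\subsection{From schemes to protocols}\label{protocol}
Given an admissible scheme, we run it on random inputs and move the point at infinity at random. We then correct the inputs in the manner of \cite{Beaver}.
\begin{enumerate}
\item The parties run the scheme on uniform $(a_0,b_0)$ and $x_0$. Bob obtains $y_0$.
\item Alice sends a uniform $\omega\in\F_p$, and sets $a'=a_0\omega+b_0$ and $b'=a_0$.
\item Bob sets $x'=(x_0-\omega)^{-1}$, with $0^{-1}=0$, and $y'=x'y_0$. He sends $d=x-x'$.
\item Alice sends $\alpha=a-a'$ and $\beta=b-b'+a'd$. Bob outputs $y'+\alpha x+\beta$.
\end{enumerate}
If $y_0=a_0x_0+b_0$ and $x_0\neq\omega$, then $y'=a'x'+b'$ and the output is $ax+b$. An honest run therefore fails with probability at most $2/p$.

\emph{Dishonest Alice.} Fix her coins, which determine $\tau$ and $\omega$. By soundness, we may assume that $y_0=a_0x_0+b_0$, where $(a_0,b_0)$ is drawn from the mixture for $W_\tau$ independently of $x_0$. Define $a',b'$ as in step 2. Then $x'$, and hence $d$, is uniform and independent of $(a',b')$. Unless $x'=0$, Bob outputs
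$$(a'+\alpha)x+(b'+\beta-a'd).$$
The simulator draws $(a_0,b_0)$, gives Alice a uniform $d$, reads her reply $(\alpha,\beta)$, and submits this affine function. Its error is at most $1/p$.

\emph{Dishonest Bob.} Fix his coins, which determine $e$. By secrecy, his view in step 1 depends on $(a_0,b_0)$ only through a nonzero form
$$ua_0+vb_0=va'+(u-v\omega)b'.$$
We have $u\neq v\omega$ except with probability at most $1/p$. Fix such an $\omega$, and put $x'=v/(u-v\omega)$ and $y'=a'x'+b'$. The form above is a nonzero multiple of $y'$. Since $(a',b')$ is uniform, $a'$ is uniform and independent of the pair consisting of $y'$ and Bob's view. So $\alpha$ is uniform as well, and $\beta$ is determined by
$$y'+\alpha x+\beta=ax+b,\qquad\text{where } x=x'+d.$$
The simulator plays steps 1 and 2 honestly, submits $x=x'+d$ to the ideal OLE, and answers with a uniform $\alpha$ and the corresponding $\beta$. Its error is at most $1/p$.

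Together with Section \ref{linear}, this proves Proposition \ref{main} apart from the running time.

\subsection{Running time}
To avoid computing in dimension $\Theta(n)$, we first apply the lifting with $K=\Q$. For a large $n$-bit prime $p$, take consecutive primes above $1000n$ until their product reaches $(2p)^{200}$. By the prime number theorem, they are all below $2000n$. Thus (\ref{hyp}) holds and $\sum_i\log\ell_i=O(n)$.

Apply the same step to each $\ell_i$, and use Section \ref{linear} for the resulting primes, which have size $O(\log n)$. Whenever a prime is below a fixed threshold, use Lemma \ref{base} instead. There are at most three levels of lifting, so the scheme is admissible and has cost $O(n)$. Its number fields have degree $m=O(\log\log n)$, and hence any computation of length $2^{m^{O(1)}}$ takes time $n^{o(1)}$.

\emph{Finding the fields.} By Minkowski's second theorem, $\OK$ has $m$ independent elements of sup norm at most $\sqrt{d_K}$. Some combination of them with coefficients in $\{0,\ldots,m^2\}$ has distinct conjugates and so generates $K$. It therefore suffices to search through $2^{O(m^3)}$ polynomials. For each one we test the signature, the discriminant and the required splitting by standard algorithms \cite{Cohen}.

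\emph{Sampling.} Take a fundamental parallelepiped $\mathcal P\subset[-Rs,Rs]^m$ of $\fp$. We can take $R=1$ for $K=\Q$, and $R=2^{O(m)}$ for the other fields. Draw $z$ from the product Cauchy density $q(z)=(\pi s)^{-m}/H_s(z)$, and let $X$ be the point of the desired coset with $z\in X+\mathcal P$. Since $(1+t^2)f(t)\leq2$, inequality (\ref{Hsum}) gives
$$f_s(X)\leq Mq(z),\qquad M=(4\pi(1+R^2))^m.$$
Accept $X$ with probability $f_s(X)/(Mq(z))$. One trial outputs $X$ with probability exactly $D_{x,s}(X)/M$. The same method samples $D_{b,s^2}$ and, without the rounding, the dither.

With $O(Mn)$ trials per sample and polynomially many bits of precision, the $O(n)$ samples and the tests that use them change the law of an execution by at most $1/(2p)$.

\emph{Decoding.} In the fields of degree $O(\log\log n)$, the set $Z+\Omega$ lies in a cube of side $2^{O(m)}$, which we search exhaustively. For $K=\Q$ we use continued fractions, as in CRT decoding \cite{GRS}. By (\ref{diam}), after an integer translation we may assume that the candidate satisfies $0\leq Y\leq Q^{3/4}$. Let $r$ be an integer with the received residues. Let $E\leq Q^{1/25}$ be the product of the primes at which $r$ and $Y$ differ. Then $(r-Y)/Q=j/E$ for an integer $j$, and
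$$\left|r/Q-j/E\right|\leq Q^{-1/4}<1/(2E^2).$$
So $j/E$ is a convergent of $r/Q$, and Bob tries all the convergents.

\emph{Simulation.} The form $L$ of Lemma \ref{line} is obtained by finding a nonzero short vector of $\Gamma^*$, if there is one. This is a two-dimensional lattice problem for $K=\Q$, and an exhaustive search of length $2^{m^{O(1)}}$ otherwise. The form attached to Bob's choices can thus be computed level by level.

To draw an affine map from the mixture for a table, first draw the maps (\ref{aff}) recursively and compute the slope $\alpha$ of Section \ref{sound}. By (\ref{shift}), the intercept is obtained by running the honest Bob on $x=0$ against these maps. The schemes at the bottom level have constant size.

The simulators use the same samplers as the parties, with the same loss of at most $1/(2p)$. The total error is therefore at most $3/p$ in every case, and Proposition \ref{main} is proved.

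\begin{rem}
The cost is optimal up to the constant $C$. With $x\in\{0,1\}$, an OLE transfers one of two strings of $n-1$ bits. For a small enough constant error, this needs $\Omega(n)$ bit OTs even when noiseless communication is free \cite{WW}.
\end{rem}

\begin{rem}
Against passive adversaries, OLE modulo any integer $N$ follows with cost $O(\log N+\kappa)$ and error $O(2^{-\kappa})$. Take a prime $p$ between $2^{\kappa+1}N^2$ and $2^{\kappa+2}N^2$, and represent the inputs in $[0,N)$. Alice replaces $b$ by $b+Nr$, where $r$ is a uniform integer in $[0,2^\kappa N)$. Bob receives the integer $y+N(j+r)$, where $y=ax+b\bmod N$ and $0\leq j<N$. Its law is within $2^{-\kappa}$ of that of $y+Nr$.
\end{rem}

\end{document}
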